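\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Ricci curvature and nilpotent groups in low dimensions]{Positive Ricci curvature and non-virtually-abelian\\ fundamental groups in dimensions at least $8$}
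\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge 8$, we construct a complete $n$-manifold with positive Ricci curvature whose fundamental group, and each of its finite index subgroups, is nilpotent of step $n-6$. Thus virtual abelianness in dimensions less than $12$, proved by Navarro--Pan--Zhu under sublinear diameter growth, fails without that assumption. More generally, for torsion groups we prove a converse to the generalized Margulis lemma of Kapovitch--Wilking that loses at most six dimensions. The proof lifts cobordisms with positive Bakry--\'Emery Ricci curvature through cyclic central extensions, at the cost of one dimension for each extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Cheeger--Gromoll splitting theorem, a closed manifold with $\Ric\ge0$ has a virtually abelian fundamental group. Open (complete and noncompact) manifolds are more flexible. The constructions of Wei \cite{Wei} and Wilking \cite{Wil} realize every finitely generated virtually nilpotent group, provided that the dimension is large enough. Navarro, Pan and Zhu \cite{NPZ} recently asked how large it has to be. For an open $n$-manifold $M$ with $\Ric\ge0$ and sublinear diameter growth, they proved:
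\begin{enumerate}
\item[(i)] if $\pi_1(M)$ has a torsion-free nilpotent subgroup of rank $k$ and step $s\ge2$, then $n\ge4s(s-1)+k+1$;
\item[(ii)] if $n<12$, then $\pi_1(M)$ is virtually abelian.
\end{enumerate}
They also gave a non-virtually-abelian example in dimension $13$, and asked whether their theorem holds without the assumption on diameter growth.

We show that (ii) does not. In fact, the step can grow linearly with the dimension, and we determine its largest value, after passing to finite index subgroups, up to an additive constant.

\begin{mainthm}\label{thmA}
For every $n\ge8$ there is an open $n$-manifold $M$ with $\Ric>0$ such that every finite index subgroup of $\pi_1(M)$ is nilpotent of step exactly $n-6$. In particular, $\pi_1(M)$ is not virtually abelian.
\end{mainthm}

\begin{rems}\label{rems}
(1) Theorem \ref{thmA} is optimal up to the constant $6$. Kapovitch and Wilking \cite[Corollary 4]{KW} proved that the fundamental group of an open $n$-manifold with $\Ric\ge0$ has a nilpotent subgroup of index at most $C(n)$, all of whose finitely generated subgroups have a nilpotent basis of length at most $n$. Such a subgroup has step at most $n$.

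(2) Our groups are infinitely generated torsion groups. For large $n$, infinite generation is unavoidable: a torsion-free nilpotent subgroup of step $s\ge2$ forces $n\ge\frac12s(s+1)+3$ by volume growth \cite[Section 1]{NPZ}. Sublinear diameter growth implies finite generation \cite{Sor}, which is how it excludes our examples. We do not decide whether (i) holds without it.

(3) Bru\`e, Naber and Semola \cite{BNS7,BNS6} found the first infinitely generated fundamental groups under $\Ric\ge0$, in dimensions $7$ and $6$, and Wu--Yan \cite{WY} gave examples in dimensions $4$ and $5$. These groups are subgroups of $\Q/\Z$. In \cite[Section 1]{BNS9} it is asked whether $\pi_1(M)$ always has an abelian normal subgroup with finitely generated quotient. Our examples show that this already fails in dimension $8$.
\end{rems}

Virtual abelianness holds in dimension $3$ by Liu's classification \cite{Liu}. The following problems remain.

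\begin{quest}
Which of $4,\dots,8$ is the least dimension of an open manifold with $\Ric\ge0$ whose fundamental group is not virtually abelian?
\end{quest}

\begin{quest}
Is there such a manifold of dimension less than $12$ with finitely generated fundamental group?
\end{quest}

Theorem \ref{thmA} is a special case of a realization theorem. The \emph{length} $\ell(G)$ of a finite nilpotent group $G$ is the least $m$ for which there is a central series
$$G=G_0\ge G_1\ge\dots\ge G_m=1$$
with cyclic factors. Equivalently, it is the least length of a nilpotent basis in the sense of \cite{KW}. For a torsion nilpotent group $\Gamma$, let $\ell(\Gamma)$ be the supremum of the lengths of its finite subgroups.

\begin{mainthm}\label{thmB}
Let $\Gamma$ be a countable torsion nilpotent group with $\ell(\Gamma)\le m$, where $m\ge1$. Then $\Gamma$ is the fundamental group of
\begin{enumerate}
\item an open $(m+6)$-manifold with $\Ric>0$;
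\item an open $(m+5)$-manifold with $\Ric>0$, if all Sylow subgroups of $\Gamma$ are finite;
\item a closed $(m+4)$-manifold with $\Ric>0$, if $\Gamma$ is finite.
\end{enumerate}
\end{mainthm}

Conversely, by Remark \ref{rems}(1), a torsion group that occurs in dimension $n$ has a finite index subgroup of length at most $n$. Hence, up to finite index, the length of a torsion group determines the least dimension in which it occurs, with an error of at most $6$. The constants are not optimal for $m=1$; see \cite{WY}.

\begin{exmp}\label{ex}
For $s\ge2$ and a prime $p\ge s$, let $F_s(p)=(\Z/p)^s\rtimes\Z/p$, where a generator acts by a single unipotent Jordan block. This group has step $s$ and order $p^{s+1}$, so its length is at most $s+1$. The groups in Theorem \ref{thmA} are $\bigoplus_{p\ge s}F_s(p)$ with $s=n-6$.

By Theorem \ref{thmB}(3), each $F_s(p)$ is the fundamental group of a closed $(s+5)$-manifold with $\Ric>0$. For $s=2$ these are the finite Heisenberg groups. So fundamental groups of closed $7$-manifolds with $\Ric>0$ need not have abelian subgroups of uniformly bounded index. Examples of this kind were first found in \cite{BNS9}, in dimension $9$ and with step $2$.
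\end{exmp}

The proof of Theorem \ref{thmB} takes place among weighted manifolds with positive Bakry--\'Emery Ricci curvature and totally geodesic boundary. Section \ref{sec:drill} shows that this class is stable under removing a tube around any submanifold of codimension at least $3$. Doing so kills the obstruction to lifting a group action to a circle bundle. In Section \ref{sec:lift} we deduce that spaces and cobordisms can be lifted through a cyclic central extension at the cost of one dimension. In Section \ref{sec:pi1} we build towers of circle bundles over $S^2$ for the finite subgroups of $\Gamma$ and join them by cobordisms. Finally, a single small $2$-sphere removes both the weight and the boundary, regardless of the number of tubes removed.

Several ideas come from earlier work. Circle bundles over a punctured base carry the Heisenberg actions of \cite{BNS9}, and positive Ricci curvature on principal bundles is studied in \cite{GPT}. Adding one generator at each scale is the scheme of \cite{BNS7,WY}. Small sphere factors are used to change the topology in \cite{SY,HNW}. Necks and gluing go back to Perelman \cite{Per}, and gluing and surgery for weighted manifolds are developed in \cite{RT}.

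\section{Preliminaries}

\subsection{Weighted manifolds with mirrors}

For a Riemannian manifold $(X,g)$ with a \emph{weight} $f\colon X\to\R$, and for $q>0$, put
$$\Ric_q=\Ric+\Hess f-\tfrac1q\,df^2,\qquad \Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle.$$
Products of $1$-forms are symmetric products. We call $X$ \emph{positive} if $\Ric_2>0$. A compact positive $X$ satisfies $\Ric_q\ge\kappa g$ for some $q\in[1,2)$ and $\kappa>0$. When two weights are added, we use
\begin{equation}\label{eq:CS}
\frac{(x+y)^2}{q+\delta}\le\frac{x^2}q+\frac{y^2}\delta .
\end{equation}

\begin{defn}
A \emph{manifold with mirrors} is a manifold with corners whose boundary faces are of two kinds, \emph{mirrors} and \emph{ends}. It has charts with values in $\{x_1,\dots,x_b\ge0\}\subseteq\R^n$, with the extra condition $x_n\ge0$ (where $n>b$) near an end. The coordinate changes extend smoothly and equivariantly under the reflections in the mirrors $x_1=0,\dots,x_b=0$.
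\end{defn}

An object is \emph{even} if it extends smoothly and invariantly under these reflections. Metrics, functions, actions, bundles and connections are even unless stated otherwise. Thus mirrors are totally geodesic, and meet each other and the ends orthogonally. Weights are the exception: they are only required to be smooth up to the boundary. A submanifold is \emph{neat} if it is compact, even, and transverse to all boundary strata.

Finite group actions always preserve $g$ and $f$. An effective action is \emph{$k$-tame} if the points with nontrivial stabilizer form a neat submanifold $D$ of codimension $2$, and each stabilizer fixes $D$ locally and is a group of rotations of the normal plane, of order dividing $k$. Thus $1$-tame means free. A \emph{$G$-space} is a compact connected weighted manifold with mirrors and no ends, with a tame action of $G$.

\subsection{Curvature formulas}

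Let $(Q^n,h,f)$ be weighted and let $N=n+q$. Give the metric $dt^2+a(t)^2h$ the weight $f-q\log a+b(t)$. The warped product formulas and \eqref{eq:CS} yield
\begin{equation}\label{eq:warp}
\Ric_{q+\delta}\ge\Big(-N\frac{a''}a+b''-\frac{b'^2}\delta\Big)dt^2+\Ric_q(h,f)-\big(aa''+(N-1)a'^2-aa'b'\big)h .
\end{equation}
If $f$ is constant, we may take $q=0$ and $\Ric_0=\Ric$, and then equality holds.

Suppose that $\Ric_q(h,f)>0$ with $q\in[1,2)$. Put $\delta=2-q$ and $\gamma=q+\delta/2\in(1,2)$. The \emph{cone of slope $\sigma$} over $Q$ is the metric $dt^2+\sigma^2t^2h$ with weight $f-\gamma\log t$. For $v=v_0+\tau t\partial_t$ with $v_0\in TQ$, \eqref{eq:warp} gives
\begin{equation}\label{eq:cone}
\Ric_2(v,v)\ge\Ric_q(h,f)(v_0,v_0)-(n+1)\sigma^2|v_0|_h^2+\tfrac\delta4\tau^2 .
\end{equation}
So cones of small slope over a compact $Q$ are positive.

\begin{lem}\label{lem:horn}
Let $N\ge2$ and $\delta>0$. For small $\mu>0$, the functions
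$$y=\frac{t^\mu}{1+t^\mu},\qquad a=ty,\qquad b=-3N\log y\qquad(t>0)$$
satisfy $y\le a'<1$, $b'<0$ and, for some $c>0$,
$$-N\frac{a''}a+b''-\frac{b'^2}\delta\ge c\,\frac{1-y}{t^2},\qquad aa''-aa'b'\le\frac{1-y}4,\qquad 1-a'^2\ge\frac{1-y}2.$$
Moreover, $a'\to0$ and $ab'\to0$ as $t\to0$.
\end{lem}

\begin{proof}
From $ty'=\mu y(1-y)$ we get $1-a'=(1-y)(1-\mu y)$ and
$$0<\frac{a''}a\le\frac{2\mu(1-y)}{t^2},\qquad b'=-\frac{3N\mu(1-y)}t,\qquad b''\ge\frac{3N\mu(1-y)}{t^2}.$$
The claims follow when $9N\mu<\delta$ and $(2+3N)\mu\le1/4$.
\end{proof}

Next let $Y\to X$ be a principal $T^l$-bundle, with an $\R^l$-valued connection $\theta$ and curvature $F=d\theta$. Let $H$ be a function on $X$ whose values are symmetric forms on $(\R^l)^*$. For $v\in TX$ and $p\in(\R^l)^*$, write $F_p=p\circ F$ and define
$$B(v,p)=\Ric_2(v,v)+(\dv_fF_p)(v)+\tfrac12\Delta_fH(p,p)+\tfrac14|F_p|^2 .$$
Here $(\dv_fF)_i=e^f\nabla^j(e^{-f}F_{ij})$ and $|F|^2=F_{ij}F^{ij}$. The form $B$ does not change when a constant is added to $H$.

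If $H>0$, give $Y$ the metric $g+H^{-1}(\theta,\theta)$ and the weight $\hat f=f-\frac12\log\det H$. The weighted measure of $Y$ is then independent of $H$. Let $Z$ be the vector dual to $v^\flat+p\circ\theta$, and let $\{e_j\}$ be an orthonormal frame of $X$. The standard formulas for torus bundles (see, for instance, \cite{Lott}) take the form
\begin{equation}\label{eq:KK}
\begin{split}
\Ric_2(Z,Z)=B(v,p)&-\tfrac12\sum_j\big|F(v,e_j)+(\partial_{e_j}H)p\big|^2_{H^{-1}}\\
&-\tfrac14\tr\big((H^{-1}\partial_vH)^2\big)+\tfrac12\big(df(v)^2-d\hat f(v)^2\big).
\end{split}
\end{equation}
If $F$, $dH$ and $df$ are bounded, all terms after $B$ are $O(|H^{-1}|)$ as $|H^{-1}|\to0$. So if $X$ is compact and $B>0$, then $Y$ becomes positive once a large positive definite constant is added to $H$.

\subsection{Cobordisms}

The ends of a cobordism $W$ are divided into $\partial_-W$ and $\partial_+W$. Let $\nu$ be the unit normal, pointing inward along $\partial_-W$ and outward along $\partial_+W$. Let $\II=\frac12\mathcal L_\nu g$ be the second fundamental form. The \emph{slopes} of an end are the eigenvalues of $\II$ together with the function $-\nu f$.

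\begin{defn}\label{def:prec}
Let $G\le G'$, let $P$ be a $G$-space or the empty set, and let $P'$ be a $G'$-space. An \emph{$\epsilon$-cobordism} from $P$ to $P'$ is a compact connected positive manifold with mirrors $W$, with a $G'$-action, such that:
\begin{enumerate}
\item $\partial_-W$ is isomorphic to $G'\times_GP$, and its slopes are less than $\epsilon$;
\item $\partial_+W$ is isomorphic to $P'$ up to scaling, and its slopes are positive;
\item $\pi_1(W)$ is normally generated by loops in $\partial_-W$.
\end{enumerate}
Isomorphisms are equivariant isometries that preserve the weights up to a constant. We write $P\prec_kP'$ if there is a $k$-tame $\epsilon$-cobordism for every $\epsilon>0$. We write $P\sim_kP'$ if also $P'\prec_kP$.
\end{defn}

It is enough that the slopes of $\partial_+W$ be nonnegative. Indeed, we can then replace $(g,f)$ by $(e^{-2\eta\psi}g,f+\eta\psi)$, where $\psi$ is a cutoff of the distance to $\partial_+W$ and $\eta>0$ is small.

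\begin{lem}\label{lem:glue}
Suppose that two compact positive manifolds are glued by an isomorphism from $\partial_+W_1$ to $\partial_-W_2$, and that $\II_1>\II_2$ and $-\nu f_1\ge-\nu f_2$ there. Then the union can be smoothed equivariantly, in an arbitrarily small neighborhood of the junction, so that it remains positive.
\end{lem}

This is the weighted form of Perelman's gluing theorem; compare \cite{Per,RT}. Appendix \ref{app:glue} gives a proof that respects mirrors. Together with van Kampen's theorem, it shows that $\prec_k$ is transitive.

\begin{lem}\label{lem:iso}
Let $(h_s,f_s)$, $s\in[0,1]$, be a smooth path of invariant structures on a $k$-tame $G$-space $P^n$. Suppose that either
\begin{enumerate}
\item[(a)] all of them are positive; or
\item[(b)] each $f_s$ is constant, $\Ric(h_s)\ge0$, and $\partial_sh_s$ is divergence-free with constant trace.
\end{enumerate}
Then $(P,h_0,f_0)\sim_k(P,h_1,f_1)$.
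\end{lem}

\begin{proof}
Take the path to be constant near its endpoints. For small $\beta,\sigma>0$ put $s=\beta^2\log t$, and consider
$$dt^2+\sigma^2t^{2\beta}h_s\quad\text{with weight}\quad f_s-\beta\log t,\qquad 1\le t\le\exp(\beta^{-2}).$$
The shape operator of the slices is $(\beta+O(\beta^2))/t$. For $|v|_{h_s}=1$, the Riccati, Codazzi and Gauss equations give
\begin{gather*}
\Ric_2(t\partial_t,t\partial_t)=(n+1)\beta+O(\beta^2),\qquad \Ric_2(t\partial_t,v)=O(\beta),\\
\Ric_2(v,v)=\Ric_2(h_s,f_s)(v,v)+\sigma^2t^{2\beta-2}\big(\beta+O(\beta^2)\big),
\end{gather*}
uniformly in $\sigma$. In case (b) the mixed term vanishes. In both cases the cylinder is positive for small $\beta$, and its slopes are positive. After we rescale the slice $t=1$ to $h_0$, its slopes are $O(\sigma)$. The reversed path gives the other direction.
\end{proof}

\begin{lem}\label{lem:neck}
Given $n$, $q\in[1,2)$ and $\kappa>0$, there is $\epsilon_0(n,q,\kappa)>0$ with the following property. If $(P^n,h,f)$ has $\Ric_q\ge\kappa h$ and there is one $k$-tame $\epsilon_0$-cobordism from $P$ to $P'$, then $P\prec_kP'$.
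\end{lem}

\begin{proof}
Take $a,b$ from Lemma \ref{lem:horn}, with $N=n+q$ and $\delta=2-q$. Apply \eqref{eq:warp} to the pair $(\sigma a,b)$, where $N\sigma^2<\kappa$. The resulting cylinder is positive. Its slices, rescaled to $h$, have slopes $\sigma a'$ and $\sigma(qa'-ab')$. These tend to $0$ as $t\to0$ and are at least $\sigma/2$ at $t=1$. By Lemma \ref{lem:glue}, we can take $\epsilon_0=\sigma/2$.
\end{proof}

\section{Drilling in codimension at least three}\label{sec:drill}

\subsection{Statement and local model}

In this section we prove the following proposition and draw two consequences from it.

\begin{prop}\label{prop:drill}
Let $X^n$ be compact with $\Ric_q\ge\kappa g>0$, and let $\delta>0$. Let $S$ be an invariant neat submanifold of codimension $N+1\ge3$, disjoint from the ends. Then the complement $X_S$ of a thin open tube around $S$ has an invariant structure $(\tilde g,\tilde f)$ such that:
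\begin{enumerate}
\item the boundary of the tube is a mirror;
\item $(\tilde g,\tilde f)=(g,f)$ outside a prescribed neighborhood of $S$;
\item $\Ric_{q+\delta}(\tilde g,\tilde f)\ge\frac\kappa4\tilde g$.
\end{enumerate}
If $S$ is finite and $\epsilon>0$ is given, the new mirrors can be taken to be round spheres with constant weight, along which $|\nabla\tilde f|<\epsilon$ after rescaling to radius $1$.
\end{prop}

We say that $X_S$ is obtained by \emph{drilling}. It has the same fundamental group as $X$. If $X$ is positive, we choose $q+\delta\le2$, so that $X_S$ is positive. For a tame action, $S$ will always be contained in $D$ or disjoint from it, so tameness is preserved.

\begin{lem}\label{lem:model}
Let $N\ge2$ be an integer, let $\delta,\epsilon>0$, and let $\mu$ be as in Lemma \ref{lem:horn}. There are $t_*\in(0,1)$, $c>0$ and functions $a,b,w$ on $[t_*,\infty)$ such that:
\begin{enumerate}
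\item $a,b$ are the functions of Lemma \ref{lem:horn} for $t\ge1$, and $0<a\le t$ everywhere;
\item $a$ is constant near $t_*$, and $a|b'|<\epsilon$ at $t_*$;
\item $w=(t-t_*)^2$ near $t_*$, and $w-t^{1-\mu}$ is constant for large $t$;
\item the metric $dt^2+a^2g_{S^N}$ with weight $b$ has $\Ric_\delta\ge ct^{-2-\mu}$ and $\Delta_bw\ge ct^{-1-\mu}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:warp}, the functions of Lemma \ref{lem:horn} give $\Ric_\delta\ge c(1-y)/t^2$. We modify them on $[t_*,t_0]$, where $t_*=(1-\tau)t_0$ and $\tau,t_0\le\frac12$. In terms of $\alpha=a'/a$, the radial and spherical eigenvalues of $\Ric_\delta$ are
$$-N(\alpha'+\alpha^2)+b''-\frac{b'^2}\delta,\qquad \frac{N-1}{a^2}-\alpha'-N\alpha^2+\alpha b'.$$
Put $x=(t_0-t)/(\tau t_0)$ and $z=t_0^{-1}e^{-1/x}$. Let $\zeta(x)$ be a cutoff that vanishes for $x\le\frac12$ and equals $1$ near $x=1$. Keeping the values of $a$ and $b$ at $t_0$, replace $\alpha$ by $(1-\zeta)\alpha$ and $b'$ by $b'-N\zeta\alpha-z$.

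In the radial eigenvalue, the derivatives of $\zeta\alpha$ cancel. We have $\zeta\alpha\le Cz$ and $-z'\ge z/(\tau t_0)$. So this eigenvalue increases by at least $(\tau^{-1}-C)z/t_0$, where $C=C(N,\delta)$. Fix $\tau<1/C$.

On $[t_*,t_0]$ the new function $a$ is at most $t_0^{1+\mu}$, while the last three terms of the spherical eigenvalue are $O(t_0^{-2})$. Hence that eigenvalue is also positive for small $t_0$. Moreover, $a|b'|=O(t_0^\mu)$.

Finally, $\Delta_bw=J^{-1}(Jw')'$ with $J=a^Ne^{-b}$. For $w=t^{1-\mu}$ and large $t$, the function $Jw'$ tends to infinity and $\Delta_bw\ge ct^{-1-\mu}$. So we can interpolate $Jw'$ between the two germs in (3) with positive derivative.
\end{proof}

\subsection{Proof of Proposition \ref{prop:drill}}

Let $r$ be the distance to $S$, and let $\pi$ be the nearest point projection. Near $S$, the normal connection defines the metric
$$g_0=dr^2+r^2V+\pi^*(g|_S).$$
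Here $V$ is the unit round metric on the normal spheres, extended by zero on the horizontal spaces. Fix a cutoff $\chi$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$.

We use three parameters, chosen in this order: $A$ large, $r_1$ small, and $\lambda$ small. Put $\chi_\lambda=\chi(r/\lambda)$ and $\zeta=1-\chi(r/r_1)$. On $X_S=\{r\ge\lambda t_*\}$ define
\begin{equation}\label{eq:drill}
\begin{aligned}
g_1&=g_0+\chi_\lambda(g-g_0)+\zeta\big(\lambda^2a(r/\lambda)^2-r^2\big)V,\\
\tilde f&=f\circ\pi+\chi_\lambda(f-f\circ\pi)+\zeta\, b(r/\lambda),\\
\tilde g&=e^{2\varphi}g_1,\qquad\varphi=-A\lambda\zeta\, w(r/\lambda).
\end{aligned}
\end{equation}
These formulas respect all symmetries. Claims (1), (2) and the statement about finite $S$ follow from Lemma \ref{lem:model}(2) and (3). On $\{r\ge r_1\}$, the new structure converges smoothly to $(g,f)$ as $\lambda\to0$. It remains to estimate the curvature on $\{r\le r_1\}$.

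Put $\omega=(\lambda/r)^\mu$, which is bounded. The constants $c,C$ below are independent of $A$, $r_1$ and $\lambda$. At a given point, use Fermi coordinates centered at its projection to $S$. Measure $2$-jets of metrics and weights after rescaling distances by $1/r$, and ignore additive constants in the weights.

Let $J_0$ be the Euclidean jet. The jet of $(g,f)$ is $J_0+J_1$, with $J_1=O(r)$. By the \emph{model} we mean the product of $\R^{n-N-1}$ with the space of Lemma \ref{lem:model}, scaled by $\lambda$. Its jet is $J_0+J_2$, with $J_2=O(\omega)$. It satisfies $\Ric_\delta\ge c\omega r^{-2}g_\perp$, where $g_\perp$ is the Euclidean metric of the normal coordinates.

For $r\ge2\lambda$, the jet of $(g_1,\tilde f)$ is $J_0+J_1+J_2+O(\omega r)$. The rescaled tensor $\Ric+\Hess f$ is a smooth function $\mathcal R$ of the jet, and $\mathcal R(J_0)=0$. All metrics involved are uniformly positive definite, so
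$$\mathcal R(J_0+J_1+J_2)=\mathcal R(J_0+J_1)+\mathcal R(J_0+J_2)+O(|J_1||J_2|).$$
With \eqref{eq:CS}, this gives
\begin{equation}\label{eq:g1}
\Ric_{q+\delta}(g_1,\tilde f)\ge\Ric_q(g,f)+c\omega r^{-2}g_\perp-C\omega r^{-1}g .
\end{equation}
For $r\le2\lambda$, the jet differs from that of the model by $O(r)$, and $\omega$ is bounded below. So \eqref{eq:g1} holds there as well.

The conformal change adds the following tensor, computed with $g_1$:
$$-\big(\Delta_{\tilde f}\varphi+(n-2)|\nabla\varphi|^2\big)g_1-(n-2)(\Hess\varphi-d\varphi^2)-2\,d\varphi\,d\tilde f .$$
Comparison with the model gives $|\nabla\varphi|\le CA\omega$ and $-\Delta_{\tilde f}\varphi\ge A\omega(c/r-C)$. It also shows that $\pm\Hess\varphi$ and $\pm d\varphi\,d\tilde f$ are at most $CA\omega(r^{-1}g_\perp+g)$. Hence
$$\Ric_{q+\delta}(\tilde g,\tilde f)\ge\Ric_q(g,f)+\Big(\frac c{r^2}-\frac{CA}r\Big)\omega g_\perp+\Big(\frac{cA-C}r-CA^2\Big)\omega g .$$
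For $A$ large and then $r_1$ small, we conclude that
\begin{equation}\label{eq:gain}
\Ric_{q+\delta}(\tilde g,\tilde f)\ge\Big(\kappa+\frac\omega r\Big)g\qquad\text{on }\{r\le r_1\}.
\end{equation}
Since $a\le t$ and $\varphi\to0$ uniformly as $\lambda\to0$, we have $\tilde g\le2g$. This proves (3). \qed

\begin{rem}\label{rem:jet}
The rescaled jet of $\varphi$ is $O(A\omega r)$. So, once $A$ is fixed, the rescaled jet of $(\tilde g,\tilde f)$ on $\{r\le r_1\}$ differs from that of the model by $O(r)$, uniformly in $\lambda$.
\end{rem}

\subsection{Cobordisms obtained by drilling}

\begin{lem}\label{lem:equiv}
Let $P$ be a positive $k$-tame space. Drill it along $S$, choosing in turn $\delta$ small, $A$ large, $r_1$ small and $\lambda$ small. Then $P_S\sim_kP$.
\end{lem}

\begin{proof}
Let $n=\dim P$, let $\Ric_q\ge\kappa$ on $P$, and let $q+3\delta\le2$. Fix $0<\sigma<\delta/2$ with $3\sigma\le\epsilon_0(n,q+\delta,\kappa/4)$. The product $P\times[0,1]$ with weight $f-\sigma(t-t^2/4)$ has $\Ric_{q+\delta}>0$. Its metric is a product near the ends, so we may treat these temporarily as mirrors.

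First drill along $S\times\{\frac12\}$. The remaining part of $S\times[\frac12,1]$ consists of geodesics normal to $S\times\{\frac12\}$, so it is neat. Drill along it, using the same parameters as for $P_S$.

The formulas \eqref{eq:drill} show that the ends of the result are $P$ and $P_S$. They are totally geodesic, and $0<-\nu\tilde f\le2\sigma$ along them. This gives a $3\sigma$-cobordism from $P$ to $P_S$. Using $S\times[0,\frac12]$ instead gives one from $P_S$ to $P$. Both spaces have $\Ric_{q+\delta}\ge\kappa/4$, so Lemma \ref{lem:neck} applies.
\end{proof}

Let $C$ be a finite cyclic group. A \emph{$C$-lens space} is a round lens space $S^3/\Lambda$ with constant weight, where $\Lambda$ lies in the diagonal torus $T^2\le U(2)$, on which $C$ acts freely as a subgroup of $T^2/\Lambda$.

\begin{lem}\label{lem:lens}
Any two $C$-lens spaces are $\sim_1$-equivalent.
\end{lem}

\begin{proof}
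Identify the acting torus with $\R^2/\Z^2$ so that a fixed generator of $C$ is $(1/|C|,0)$. Call a primitive vector of $\Z^2$ \emph{allowed} if the circle it generates meets $C$ trivially. All vectors $(j,1)$ are allowed. A $C$-lens space $L(v,v')=L(v',v)$ is determined by the two independent allowed vectors that generate its isotropy circles. Changing one vector at a time, it suffices to prove $L(v_0,v_1)\prec_1L(v_0,v_2)$ for pairwise independent allowed vectors $v_0,v_1,v_2$.

Let $D^2$ be a convex spherical cap with coordinate $z_1$, and let $(z_0,z_2)\in S^3$. The torus $T^3$ acts on $D^2\times S^3$. Let $Z$ be the kernel of the homomorphism $T^3\to T^2$ sending $e_i$ to $v_i$. The three weights of its Lie algebra are nonzero.

The quotient $X=(D^2\times S^3)/Z$ is a $4$-orbifold with a $T^2$-action. Away from two points, it is a manifold on which $C$ acts freely. The links of these points are $L(v_0,v_1)$ and $L(v_1,v_2)$. Each horizontal space projects onto $TD^2$, and onto a subspace of $TS^3$ of dimension at least $2$. Hence $\Ric>0$ on $X$ by O'Neill's formula.

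The boundary is $(S^1\times S^3)/Z$, and $\II\ge0$ there. Its horizontal spaces project isomorphically to $TS^3$. So it has positive sectional curvature for every length of $S^1$, and it converges to $L(v_0,v_2)$ as this length tends to infinity.

Drill at the two points, in orbifold charts, and declare the first new mirror to be $\partial_-W$. By Proposition \ref{prop:drill}, its slopes can be made less than any $\epsilon>0$. The free orbits of $T^2$ form the product of $T^2$ with a disc, whose complement has codimension $2$. So $\pi_1(W)$ is generated by the loops in one orbit, which we can take in $\partial_-W$. Lemma \ref{lem:iso}(a) completes the proof.
\end{proof}

\section{Lifting through central extensions}\label{sec:lift}

\subsection{Statement and outline}

Let $C$ be a central subgroup of a finite group $G$, and let $\chi\colon C\to S^1$ be a character. Suppose that $G/C$ acts on $X$. A \emph{$\chi$-bundle} over $X$ is a principal circle bundle with a $G$-action by bundle maps that covers the action on $X$, and in which $C$ acts through $\chi$. If $\chi$ is injective and the action on $X$ is $k$-tame, then so is the action of $G$ on the total space.

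\begin{defn}
Let $\chi$ be injective, and let $P$ be a positive $k$-tame $G/C$-space. A \emph{$k$-lift} of $P$ is the total space of a $\chi$-bundle over a positive space $Q\sim_kP$, with the structure given by invariant data $\theta$ and $H=\Psi+s$, where $s$ is a large constant. We require one of the following:
\begin{itemize}
\item $B>0$, in which case the lift is called \emph{strict} and is positive;
\item the weight of $Q$ is constant, $F=0$ and $\Psi=0$, in which case the lift is called \emph{flat}.
\end{itemize}
\end{defn}

By Lemma \ref{lem:iso}, the value of $s$ is immaterial. To obtain free actions we use the condition
\begin{equation}\label{eq:F}
\gcd(k,|C|)=1\quad\text{or}\quad G\text{ is cyclic}.
\end{equation}
For injective $\chi$, it implies that the stabilizer in $G$ of each point of the base is cyclic.

\begin{thm}\label{thm:lift}
Let $\chi$ be injective, and let $P$ be a positive $k$-tame $G/C$-space.
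\begin{enumerate}
\item If $\dim P\ge3$, then $P$ has a strict $k$-lift with the same fundamental group. Under \eqref{eq:F}, the lift can be chosen free.
\item Let $G\le G'$ with $C$ central in $G'$. Let $P'$ be a positive $G'/C$-space of dimension at least $2$, with $P\prec_kP'$. Then $\hat P\prec_k\hat P'$ for all $k$-lifts $\hat P$ and $\hat P'$. If both lifts are free and $G'$ satisfies \eqref{eq:F}, then $\hat P\prec_1\hat P'$. Here $P=\hat P=\emptyset$ is allowed.
\end{enumerate}
\end{thm}

The proof has three steps.

\noindent\textbf{Step 1: Existence of the bundle.} In Section \ref{sec:ext}, we obtain it from the lowest eigenspace of a field of Hermitian matrices. Eigenvalues cross in codimension $3$, as observed by von Neumann and Wigner, so the crossings can be drilled out.

\noindent\textbf{Step 2: Positivity of $B$.} In Section \ref{sec:pos}, we twist the bundle around further thin tubes. The curvature concentrated near them allows us to make $B$ positive with arbitrary data on the ends.

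\noindent\textbf{Step 3: Shrinking the incoming fibers.} The constant $s$ needed on a cobordism depends on that cobordism. In Section \ref{sec:liftproof}, we reach it along a cone whose slope does not decrease.

\subsection{Extending equivariant circle bundles}\label{sec:ext}

\begin{lem}\label{lem:ext}
Let $X$ be compact and positive, with a $k$-tame action of $G/C$, and let $\chi$ be any character of $C$. A $\chi$-bundle over the (possibly empty) union of the ends extends over $X$ after finitely many drillings. If $\chi$ is injective, \eqref{eq:F} holds, and $G$ acts freely on the given bundle, then the extension can be chosen free.
\end{lem}

\begin{proof}
Let $L$ be the associated line bundle over the ends. Choose a fiberwise injective linear map $j\colon L\to\C^d$. Then $x\mapsto(\gamma\mapsto j(\gamma^{-1}x))$ embeds $L$ equivariantly in the trivial bundle with fiber $E=(\mathrm{Ind}_C^G\chi)^{\oplus d}$. The group $G/C$ acts on the Hermitian endomorphisms of $E$. It suffices to find an equivariant field $\mathcal A$ of such endomorphisms whose lowest eigenvalue is simple everywhere, and which on the ends is minus the projection onto $L$.

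First let the action on $X$ be free. Take any equivariant extension $\mathcal A$, and suppose that the largest multiplicity of its lowest eigenvalue is $e\ge2$. The matrices for which this multiplicity equals $e$ form a submanifold of codimension $e^2-1\ge3$. It is closed in the open set where the multiplicity is at most $e$.

By parametric transversality, a small even equivariant perturbation away from the ends makes $\mathcal A$ transverse to this submanifold on every stratum of $X$. The preimage is then neat, and we drill along it. On the drilled manifold, approximate $\mathcal A$ uniformly by a field that is also even at the new mirror. The multiplicity is now at most $e-1$, and we repeat.

In general, we first work on $D$. For $x\in D$, the stabilizer $G_x\le G$ is abelian. So $E$ is the sum of isotypic spaces $E_\tau\ne0$, indexed by the characters $\tau$ of $G_x$ that extend $\chi$. Equivariant fields on $D$ are sections of a vector bundle over the manifold $D/G$, with fiber $\bigoplus_\tau\mathrm{Herm}(E_\tau)$. The locus where the lowest eigenvalue has multiplicity $e_\tau$ on $E_\tau$ has codimension $\sum e_\tau^2-1$. If $\sum e_\tau\ge2$, this is at least $1$, which means codimension at least $3$ in $X$. The same procedure therefore gives an invariant line bundle over $D$.

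For the last assertion, use only the $E_\tau$ with $\tau$ injective in this step. Such characters exist because $G_x$ is cyclic, and their sum contains the given bundle. Then $G$ acts freely on the resulting circle bundle over $D$.

Now extend minus the projection onto the line bundle from $D$ and the ends to all of $X$. Its lowest eigenvalue is simple near these sets. The argument for free actions applies to the rest of $X$.
\end{proof}

\subsection{Making the form $B$ positive}\label{sec:pos}

On a positive manifold, let $\kappa(x)$ be the least eigenvalue of $\Ric_2$ at $x$. For a $2$-form $F$ and a function $H$, put
$$\mathcal E(F,H)=\tfrac12\Delta_fH+\tfrac14|F|^2-\frac{|\dv_fF|^2}{4\kappa(x)} .$$
Completing the square shows that $B>0$ if $\mathcal E(F_p,H(p,p))>0$ for all $p\neq0$.

\begin{lem}\label{lem:pump}
Let $U$ be a small ball in the interior of a compact positive manifold of dimension $n\ge3$. After drilling along an $(n-3)$-sphere in $U$, there are a circle bundle with connection, trivialized outside a compact subset of $U$, and a function $H_*$ supported in $U$, such that:
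\begin{enumerate}
\item the bundle has degree $\pm1$ on a $2$-sphere in $U$;
\item its curvature $F_*$ satisfies $\mathcal E(F_*,H_*)\ge0$ everywhere and $\mathcal E(F_*,H_*)>0$ on $\operatorname{supp}F_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Take coordinates in which $U=\{|x|<3\}$, and let $S=\{x_1=x_2=0,\ |x|=1\}$. Normalizing $(x_1,x_2,|x|^2-1)$ gives a map $U\setminus S\to S^2$. Deform it so that it is constant for $|x|\ge2$, and so that near $S$ it is the direction of the normal vector in an orthonormal framing. Pull back the Hopf bundle with its connection. This gives (1).

We next choose a function $\psi$ on $U\setminus S$ for the undrilled structure. It will vanish near $\partial U$, equal $r^{-3/2}$ plus a constant near $S$, and satisfy $\Delta_f\psi\ge0$, with strict inequality on $\{|x|\le2\}\setminus S$.

We have $\Delta_fr\le2/r+C$ on a tube $\{r\le r_2\}$. Take $\psi_0(r)$ of the required form near $0$, such that $r^2e^{Cr}\psi_0'$ has positive derivative on $(0,r_2)$ and $\psi_0=0$ for $r\ge r_2$. Then $\Delta_f\psi_0>0$ on the punctured open tube. Now apply Lemma \ref{lem:spread} in $U\setminus S$, with exceptional set an annulus in this tube. Adding a small multiple of the resulting function to $\psi_0$ gives $\psi$.

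Drill along $S$. With the cutoff $\chi$ from \eqref{eq:drill}, put
$$H_*=\eta\,\lambda^{-1/2}\chi\big(r/(R\lambda)\big)\,\psi ,$$
where $R\ge1$ and $\eta>0$ are to be chosen. In the model, $F_*$ is a constant multiple of the area form of the unit $2$-sphere, and its weighted divergence vanishes. Remark \ref{rem:jet} and \eqref{eq:gain} therefore give, on $\{r\le r_1\}$,
$$|F_*|^2\ge cr^{-4},\qquad|\dv_{\tilde f}F_*|^2\le Cr^{-4},\qquad\kappa(x)\ge c\,(1+\omega/r),$$
as well as $\Delta_{\tilde f}r^{-3/2}=r^{-7/2}\big(\frac34+O(\omega)+O(r)\big)$. For $r_1$ small and $R$ large, it follows that
$$\Delta_{\tilde f}H_*\ge\tfrac\eta2(r/\lambda)^{1/2}r^{-4}\quad\text{if }2R\lambda\le r\le r_1,\qquad|\Delta_{\tilde f}H_*|\le C_R\,\eta\,r^{-4}\quad\text{if }r\le2R\lambda .$$

Fix $\eta$ so small that $\frac12\Delta_{\tilde f}H_*+\frac14|F_*|^2\ge\frac c8r^{-4}$ on $\{r\le r_1\}$. For a large constant $R'$, the Laplacian term dominates the divergence term on $\{R'\lambda\le r\le r_1\}$. On $\{r\le R'\lambda\}$ we have $\kappa(x)\to\infty$ as $\lambda\to0$, so the divergence term is $o(r^{-4})$.

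On $\{r\ge r_1\}$, the structure converges to the original one, and equals it for $r\ge2r_1$. There $H_*=\eta\lambda^{-1/2}\psi$, so the Laplacian term dominates on $\{|x|\le2\}$ and is nonnegative elsewhere. Thus (2) holds for all small $\lambda$.
\end{proof}

\begin{prop}\label{prop:pos}
Let $X$ be compact, connected and positive, with $\dim X\ge3$. Let $Y\to X$ be a principal $T^l$-bundle with a $G$-action by bundle maps, covering a tame action of a quotient of $G$. Prescribe invariant values of $\theta$, $H$ and $\nu H$ on the ends.

After drilling $X$ and twisting $Y$ inside finitely many free orbits of small balls, there are invariant $\theta$ and $H$ with these boundary values and with $B>0$. On normal collars of the ends, $\theta$ is pulled back from the ends. If $l=1$, we can also make the fiber null-homotopic in $Y$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:pump} equivariantly in $l$ disjoint free orbits of balls, obtaining pairs $(F_*^a,H_*^a)$ for $a=1,\dots,l$. If $l=1$, apply it in one further orbit and twist $Y$ once by the resulting bundle. This makes the fiber null-homotopic.

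Extend the boundary data to invariant $\theta_0$ and $H_0$, with $\theta_0$ pulled back on the collars. By taking the second normal derivative of $H_0$ large, we get $\mathcal E(F_{0,p},H_0(p,p))>0$ near the ends for all $p\ne0$. Let $K$ be an invariant compact set, disjoint from the ends, that contains the rest of $X$ and all the balls.

Apply Lemma \ref{lem:spread} with an exceptional set whose closure lies in $\{\mathcal E(F_*^a,H_*^a)>0\}$, and add a small multiple of the resulting function to $H_*^a$. Then $\mathcal E(F_*^a,H_*^a)\ge0$ everywhere, with strict inequality on $K$.

For a large integer $L$, twist the $a$-th circle factor of $Y$ by the $L$-th power of the $a$-th bundle. Put $H=H_0+L^2\operatorname{diag}(H_*^a)$. The forms $F_*^a$ have disjoint supports, so
$$\mathcal E(F_p,H(p,p))=\mathcal E(F_{0,p},H_0(p,p))+L^2\sum_ap_a^2\,\mathcal E(F_*^a,H_*^a)+O(L)|p|^2,$$
and the last term is supported in $K$. For large $L$, this is positive for all $p\ne0$.
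\end{proof}

\subsection{Proof of Theorem \ref{thm:lift}}\label{sec:liftproof}

Part (1) follows from Lemma \ref{lem:ext} and Proposition \ref{prop:pos}, with all drillings chosen as in Lemma \ref{lem:equiv}.

For (2), let $(Q,\theta,\Psi)$ and $(Q',\theta',\Psi')$ be the data of the two lifts. Then $Q\prec_kQ'$. We first construct a cylinder that starts at $\hat P$; it is omitted if $P=\emptyset$.

Suppose that $\hat P$ is strict. Choose $q\in[1,2)$ so that $B$ remains positive when $\Ric_2$ is replaced by $\Ric_q$. Over the part $t\ge1$ of the cone of slope $\sigma$ over $Q$, use the pulled back connection and
$$H=\sigma^{-2}(t^{-2}\Psi+s_0).$$
Near a slice $t=t_1$, divide the metric of the total space by $(\sigma t_1)^2$. Then $H$ becomes $(t_1/t)^2\Psi+s_0t_1^2$, and the unit normal is $\sigma t_1\partial_t$. In particular, the slice is the given lift with $s=s_0t_1^2$.

Along this slice, the last three terms of $B$ agree with those on $Q$ up to $O(\sigma^2)$. So for $v=v_0+\tau t\partial_t$ and small $\sigma$, \eqref{eq:cone} gives
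$$B(v,p)\ge c\,(|v_0|^2+\tau^2+p^2).$$
The other terms of \eqref{eq:KK} involve $v$ only through $F(v,\cdot)$, $dH(v)$ and $df(v)$, which are $O(|v_0|+|\tau|)$. These terms are therefore at most $Cs_0^{-1}(|v_0|^2+\tau^2+p^2)$ in absolute value. Fix $s_0$ large. The total space is then positive for all small $\sigma$ and all $t\ge1$.

If $\hat P$ is flat, use $H=\sigma^{-2}s_0\big(1+\eta(t^{-j}-1)\big)$ instead, with $j$ so large that $\Delta_ft^{-j}>0$ on the cone. There are no mixed terms in \eqref{eq:KK}. So the total space is positive over any given interval $[1,t_1]$, once $\eta>0$ is small.

In both cases, the slice $t=1$ is $\hat P$ with $s=s_0$, and its slopes are $O(\sigma)$. Given $\epsilon>0$, fix $\sigma$ so that they are less than $\epsilon$. The rescaled slice $t=t_1$ has parameter $s\to\infty$ as $t_1\to\infty$. Its base has slopes $\sigma$ and $\gamma\sigma$, and $\nu H\le2\sigma\max|\Psi|$ along it.

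Now take a $k$-tame $\frac\sigma2$-cobordism $W$ from $Q$ to $Q'$. By Lemma \ref{lem:ext}, after drilling, the bundles $G'\times_G\hat P$ and $\hat P'$ extend to a $\chi$-bundle $\hat W\to W$. It is free under the additional hypotheses of (2). Apply Proposition \ref{prop:pos} with the given connections and the boundary values
$$H=\Psi,\quad\nu H=1+2\sigma\max|\Psi|\quad\text{on }\partial_-W,\qquad H=\Psi',\quad\nu H=-1\quad\text{on }\partial_+W.$$
With $H+s$ in place of $H$, the total space $\hat W$ is positive for all large $s$.

On an end of $\hat W$, the second fundamental form is the orthogonal sum of that of the base and the eigenvalue $-\nu H/(2(H+s))$ on the fiber. Also $\nu\hat f=\nu f+O(1/s)$. So for large $s$ the slopes of $\partial_+\hat W$ are positive. For large $t_1$ and the corresponding $s$, Lemma \ref{lem:glue} attaches copies of the cylinder to $\partial_-\hat W$.

The fiber is null-homotopic, so $\pi_1(\hat W)=\pi_1(W)$ and Definition \ref{def:prec}(3) holds. Finally, Lemma \ref{lem:iso} changes the parameter $s$ on the outgoing end to the given one. \qed

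\section{Application to fundamental groups}\label{sec:pi1}

\subsection{Towers of circle bundles}

To accommodate a new generator, we use central series with one more factor than the length requires.

\begin{defn}
A \emph{flag} of a finite group $G$ consists of:
\begin{itemize}
\item a central series $G=G_0\ge G_1\ge\dots\ge G_{m+1}=1$;
\item injective characters $\chi_i$ of the factors $G_{i-1}/G_i$;
\item a \emph{spare index} $j\ge2$ such that $|G_{j-1}/G_j|$ is prime to $k=|G/G_1|$.
\end{itemize}
A \emph{tower} for the flag is a sequence of positive $G/G_i$-spaces $P_i$, $1\le i\le m+1$, of the following form. The space $P_1$ is the round $S^2$, which $G/G_1$ rotates through $\chi_1$. For $2\le i\le j$, $P_i$ is a strict $k$-lift of $P_{i-1}$ for the character $\chi_i$, and $P_j$ is free. For $i>j$, $P_i$ is a strict $1$-lift of $P_{i-1}$. The free $G$-space $P_{m+1}$ is the \emph{top} of the tower; it has dimension $m+2$.
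\end{defn}

We construct $P_2$ by hand. The group $G/G_2$ is abelian. Extend $\chi_2$ to a character of it, injective if $G/G_2$ is cyclic; the latter holds when $j=2$. Take the circle bundle of degree $k$ over $S^2$ with its homogeneous connection. The rotations by $G/G_1$ lift to it, acting trivially on the two polar fibers. Multiply this action by the extended character. The result is a strict lift with $\Psi=0$.

If the extended character is injective, this lift is free. It is then joined to a $G/G_2$-lens space by Berger metrics of positive curvature.

By Theorem \ref{thm:lift}(1), every flag has a tower. By Theorem \ref{thm:lift}(2), its top is unique up to $\sim_1$.

\begin{lem}\label{lem:top}
Let $G\le G'$ have flags with spare index $2$, such that $G_i=G_i'$ for $i\ge2$ and $\chi_i=\chi'_i$ for $i\ge3$. Then their tops satisfy $P\prec_1P'$.
\end{lem}

\begin{proof}
The groups $C=G/G_2\le C'=G'/G_2$ are cyclic. Let $d=[C':C]$, and let $C'/C$ rotate a convex ball in the round $S^3$ about an axis. Drill along a free orbit and declare the new mirrors to be $\partial_-W$. By Proposition \ref{prop:drill}, this shows $S^2\prec_dS^2$, where the trivial group acts on the first sphere and $C'/C$ rotates the second.

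Apply Theorem \ref{thm:lift}(2) to the central subgroup $C$ of the cyclic group $C'$, and to the free lifts constructed above. It shows that some $C$-lens space is $\prec_1$ some $C'$-lens space. Lemma \ref{lem:lens} then gives $P_2\prec_1P_2'$. Theorem \ref{thm:lift}(2) carries this relation up the towers.
\end{proof}

\begin{lem}\label{lem:exch}
Consider two central series of $G$ with cyclic factors that differ only in their $i$-th terms $G_i$ and $G_i^*$, where $2\le i\le m$. Suppose that $A=G_{i-1}/G_{i+1}$ is central in $G/G_{i+1}$, and that the two series have spare indices $i$ and $i+1$, respectively. Given characters for either series, there are characters for the other such that the two tops are $\sim_1$-equivalent.
\end{lem}

\begin{proof}
Extend the given character $\chi_{i+1}$ to $A$. Together with $\chi_i$, it embeds $A$ in $T^2$.

We claim that every cyclic subgroup $C\le A$ with cyclic quotient is the intersection of $A$ with a circle in $T^2$. In a suitable basis, the characters of $T^2$ that vanish on $A$ form the lattice $d_1\Z\oplus d_2\Z$, with $d_1\mid d_2$. Choose a character $(x_1,x_2)$, with $x_2\ne0$, whose kernel on $A$ is $C$. Since $C$ is cyclic, $\gcd(x_1,x_2,d_1)=1$. Hence $(x_1+ad_1,x_2)$ is primitive for some $a\in\Z$, and its kernel is the required circle.

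We thus have circles $K,K^*\le T^2$ that meet $A$ in $G_i/G_{i+1}$ and $G_i^*/G_{i+1}$, one of them being the second coordinate circle. They determine the two missing characters. We keep all the other characters, so that the towers share $P_{i-1}$. Let $\xi$ and $\xi^*$ be the primitive generators of $K$ and $K^*$. By Theorem \ref{thm:lift}(2), it suffices to show that the $(i+1)$-st spaces of the towers are $\sim_1$-equivalent.

\emph{Case 1: $i\ge3$.} Write $T^2$ as a product of two circles, the first being $T^2/K$. Apply Lemma \ref{lem:ext} to each factor, and then Proposition \ref{prop:pos}. We obtain a $T^2$-bundle $Y$ over a space $Q\sim_kP_{i-1}$, with data $(\theta,\Psi)$ such that $B>0$. The group $G/G_{i+1}$ acts on $Y$, and $A$ acts through its embedding in $T^2$. Since $i$ is spare for the first series, we can make $G/G_i$ act freely on $Y/K$. Then $Y$ is free as well.

Take $H=\Psi+\Lambda I+s\,\xi\otimes\xi$, with $\Lambda$ large and $s\ge0$. By \eqref{eq:KK}, the tensor $\Ric_2$, regarded as a form on $T^*Y$, is at least $B/2$ for all $s$. The quotient $Y/K$ is a strict lift of $P_{i-1}$, because its form $B$ is a restriction of that of $Y$.

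The parameter $s$ adds $s\,\xi\otimes\xi$ to the dual metric of $Y$ and preserves the weighted measure. So it changes neither the structure of $Y/K$ nor the connection of $Y\to Y/K$, and it adds $s$ to the function $H$ of this circle bundle. Letting $s\to\infty$ in \eqref{eq:KK} for this circle bundle, we see that its form $B$ is positive.

Thus for large $s$, $Y$ is the $(i+1)$-st space of a tower for the first flag. The same argument applies to $K^*$ and the second flag. The two families agree at $s=0$, so Lemma \ref{lem:iso}(a) gives the claim.

\emph{Case 2: $i=2$.} Here $G/G_3$ is abelian. Apply the explicit construction of $P_2$ to both factors of $T^2$, allowing any multiple of $k$ as the degree. This gives a homogeneous $T^2$-bundle $Y\to S^2$ such that $Y/K$ and $Y$ are free. We choose its vector of degrees $c\in k\Z^2$ to be parallel to neither $\xi$ nor $\xi^*$.

By \eqref{eq:KK}, every sufficiently large constant $H$ gives $\Ric\ge0$ and a constant weight. The vertical Killing fields commute and have constant inner products. Hence paths of such $H$ satisfy Lemma \ref{lem:iso}(b).

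For $H=\Lambda(c\otimes c+\xi\otimes\xi)$, the space $Y/K$ is a strict lift of $S^2$. The curvature of $Y\to Y/K$ is proportional to $H^{-1}(\xi,c)=0$. So $Y$ is a flat lift of $Y/K$, and Theorem \ref{thm:lift}(2) shows that it is $\sim_1$-equivalent to the third space of the first tower. With $\xi^*$ in place of $\xi$, the same holds for the second tower, where \eqref{eq:F} holds because the spare index is $3$. Lemma \ref{lem:iso}(b) joins the two metrics on $Y$.
\end{proof}

Given a central series $G_0\ge\dots\ge G_m=1$ with cyclic factors, a \emph{standard flag} is a flag with series $(G_0,G_1,G_1,G_2,\dots,G_m)$ and spare index $2$.

\begin{prop}\label{prop:step}
Let $G'=G'_0\ge\dots\ge G'_m=1$ be a central series with cyclic factors. Let $G\le G'$ have prime index $p$, and put $G_i=G\cap G'_i$. Suppose that $G_1=G_1'$ or that $p\nmid|G/G_1|$. Then for every standard flag of $G$ there is a standard flag of $G'$ such that the tops satisfy $P\prec_1P'$.
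\end{prop}

\begin{proof}
If $G_1=G'_1$, this is Lemma \ref{lem:top}. Otherwise $G'/G_1'\cong G/G_1$ has order prime to $p$. Since $G$ is normal in $G'$ with cyclic quotient, we have $[G',G'_i]\le G\cap G'_{i+1}=G_{i+1}$. Hence, for $1\le i\le m$,
$$\Sigma_i=(G'_0,\dots,G'_i,G_i,\dots,G_m),\qquad\Sigma'_i=(G'_0,\dots,G'_i,G'_i,\dots,G'_m)$$
are central series of $G'$ with cyclic factors. In each of them the factor of index $i+1$ has order $1$ or $p$, so $i+1$ is a spare index.

Lemma \ref{lem:top} leads from the standard flag of $G$ to $\Sigma_1$. The sections $G'_i/G_{i+1}$ and $G'_i/G'_{i+1}$ are central. So Lemma \ref{lem:exch} applies to each consecutive pair in
$$\Sigma_1,\ \Sigma_2,\ \dots,\ \Sigma_m=\Sigma'_m,\ \Sigma'_{m-1},\ \dots,\ \Sigma'_1 .$$
The last series is the standard one for $G'$.
\end{proof}

\subsection{Removing the weight and the mirrors}

\begin{prop}\label{prop:cap}
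Let $W^n$ be a connected positive manifold with mirrors and no ends. Suppose that either $W$ is compact, or it is a chain of compact pieces in which consecutive pieces are joined by rescaled cones $N_i=Q_i\times[1,4]$. Then there is a complete $(n+2)$-manifold $M$ without boundary, with $\Ric>0$ and $\pi_1(M)\cong\pi_1(W)$. It is closed in the first case and open in the second.
\end{prop}

\begin{proof}
Put $u=e^{-f/2}$, so that $\Ric-2\Hess u/u>0$. On $N_i$, the function $u$ is homogeneous in $t$ of degree $\gamma_i/2<1$. A partition of unity provides positive even functions that are constant on each $N_i$ and arbitrarily small in the strong $C^2$ topology. We call such functions \emph{small}.

\emph{Step 1: A smooth convex domain.} Near a point of the boundary, let $\rho_1,\dots,\rho_b$ be the distances to the local mirrors. Choose a function $\psi$, not even, that has positive outward derivative along every mirror and is independent of $t$ on each $N_i$. Multiply $g$ by $e^{2\eta_0\psi}$, with $\eta_0$ small. Then $W$ is still positive, and $\Hess\rho_a$ is now negative definite on the tangent spaces of $\{\rho_a=0\}$.

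Fix a positive even function $\vartheta$ that equals $t$ on each $N_i$. Put $\eta=\vartheta\eta_1^2$, with $\eta_1$ small, and $x_a=\rho_a/\eta$. For $j\in\{2,4\}$ and $0\le x_a\le1$, we have
\begin{align*}
&\eta\big(dx_a^2-\Hess x_a-j\,dx_a\,d\log u\big)\\
&\qquad=-\Hess\rho_a+x_a\Hess\eta+\eta\,dx_a^2+2\,d\eta\,dx_a-j\eta\,dx_a\,d\log u\\
&\qquad\ge-\Hess\rho_a+\frac{d\rho_a^2}{4\eta}-C\Big(\eta+\frac{|d\eta|^2}\eta+|\Hess\eta|\Big)g,
\end{align*}
with $C$ locally bounded. This is positive definite if $\eta_1$ is small enough.

Choose a smooth function $\beta$ with $\beta(0)=2$, $\beta=0$ on $[1,\infty)$, and $\beta''\ge-\beta'>0$ on $[0,1)$. The function $\tau=1-\sum_a\beta(x_a)$ is globally defined, and
\begin{equation}\label{eq:tau}
\Hess\tau+j\,d\tau\,d\log u\le0\qquad(j=2,4),
\end{equation}
with strict inequality where $\tau<1$. In that region, $\tau$ increases along a vector field pointing away from the mirrors. So $\Omega=\{\tau\ge0\}$ is a smooth domain and a deformation retract of $W$. By \eqref{eq:tau}, the function $\varrho=u^2\tau$ satisfies
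\begin{equation}\label{eq:rho}
\Hess\varrho<0\ \text{ along }\partial\Omega,\qquad\Ric-2\frac{\Hess\sqrt\varrho}{\sqrt\varrho}\ge\Ric-2\frac{\Hess u}u>0\ \text{ on }\Omega\setminus\partial\Omega .
\end{equation}

\emph{Step 2: A thin hypersurface.} Consider the smooth hypersurface
$$M_\epsilon=\{(x,y)\in W\times\R^3:|y|^2=\epsilon^2\varrho(x)\}$$
of the Riemannian product. It is homeomorphic to $(\Omega\times S^2)\cup(\partial\Omega\times D^3)$, so $\pi_1(M_\epsilon)\cong\pi_1(W)$. We claim that it has $\Ric>0$ over any given compact subset of $\Omega$, for all small $\epsilon$.

Let $\Phi=|y|^2-\epsilon^2\varrho$. Near $\partial\Omega$ we have $\Hess\Phi\ge2\,dy^2+c\epsilon^2g$. So all principal curvatures there are at least $c\epsilon^2/|\nabla\Phi|$, and two of them equal $2/|\nabla\Phi|$. The Gauss equation gives
$$\Ric\ge-C+\frac{2c\epsilon^2}{|\nabla\Phi|^2}=-C+\frac{2c}{4\varrho+\epsilon^2|\nabla\varrho|^2}.$$
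For small $\epsilon$, this is positive on $\{\varrho\le\varrho_0\}$, where $\varrho_0>0$ is independent of $\epsilon$.

On $\{\varrho\ge\varrho_0\}$, the metric is $g+\epsilon^2(d\sqrt\varrho)^2+\epsilon^2\varrho\,g_{S^2}$. As $\epsilon\to0$, its Ricci curvature tends to infinity along the spheres, and to the positive tensor in \eqref{eq:rho} along the base. There are no mixed terms. This proves the claim, and the proposition for compact $W$.

\emph{Step 3: Lengthening the cones.} We may assume that on $Q_i\times[2,3]$ the data $g$, $u$, $\tau$ are homogeneous of degrees $2$, $\gamma_i/2$, $0$. Insert a further piece of this cone in which $t$ is multiplied by $L_i$. On everything beyond it, multiply lengths by $L_i$ and $u$ by $L_i^{\gamma_i/2}$.

Beyond the inserted piece, the new hypersurface is homothetic to the old one with $\epsilon$ replaced by $\epsilon L_i^{\gamma_i/2-1}$. Over the inserted piece, it is locally homothetic to the old one over $Q_i\times[2,3]$, with a smaller $\epsilon$. Since $\gamma_i<2$, Step 2 allows us to choose $\epsilon,L_1,L_2,\dots$ successively so that $\Ric>0$ everywhere. We also give each inserted piece width at least $1$, which makes the metric complete.
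\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmB}]
We begin with (3). Let $\Gamma=G_0\ge\dots\ge G_m=1$ be a central series with cyclic factors. Take a flag with series $(G_0,G_0,G_1,\dots,G_m)$, so that $k=1$. Then $P_2=S^3$, and by Theorem \ref{thm:lift}(1) there is a tower whose top $P^{m+2}$ is simply connected. Apply Proposition \ref{prop:cap} to $P/\Gamma$.

For (2), write $\Gamma=\bigoplus_p\Gamma_p$. In each $\Gamma_p$ choose a central series $(\Gamma_{p,i})_{0\le i\le m}$ with cyclic factors. Their direct sum induces a central series with cyclic factors on every finite subgroup of $\Gamma$. Exhaust $\Gamma$ by finite subgroups
$$1=G^0\le G^1\le G^2\le\cdots,$$
treating one prime at a time, and following in $\Gamma_p$ a composition series that passes through $\Gamma_{p,1}$. If $\Gamma$ is finite, let the sequence be eventually constant.

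Each nontrivial step satisfies the hypothesis of Proposition \ref{prop:step}. Indeed, until $\Gamma_{p,1}$ is reached, the first factor of the series has order prime to $p$. After that, only the first factor grows. Moreover, a convex ball in $S^3$ gives $\emptyset\prec_1S^2$, and this relation lifts by Theorem \ref{thm:lift}(2). We therefore obtain positive free $G^i$-spaces $P^i$ of dimension $m+2$ with
$$\emptyset\prec_1P^0\prec_1P^1\prec_1P^2\prec_1\cdots .$$

Let $X_0$ be a free cobordism from $\emptyset$ to $P^0$. Given $X_i$, use Lemma \ref{lem:glue} to attach a piece of a cone over $P^i$ of sufficiently small slope. Then attach $[G^{i+1}:G^i]$ copies of the result to a free $\epsilon$-cobordism from $P^i$ to $P^{i+1}$, with $\epsilon$ smaller than that slope. Call the union $X_{i+1}$.

By Definition \ref{def:prec}(3), each $X_i$ is simply connected. The inclusion $X_i/G^i\subseteq X_{i+1}/G^{i+1}$ induces the inclusion $G^i\le G^{i+1}$ on fundamental groups. Hence the union $W$ of these quotients is a positive $(m+3)$-manifold with mirrors, and $\pi_1(W)\cong\Gamma$. Proposition \ref{prop:cap} gives (2).

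For (1), note that $\Gamma$ is countable and locally finite. Exhaust it by finite subgroups $G^i$, starting from the trivial group, each of index $1$ or prime in the next. The central series of length $m$ with cyclic factors form a nonempty finite set for each $G^i$, and they restrict to subgroups. By K\"onig's lemma, we can choose them compatibly.

Repeat the initial term of each series. The length becomes $m+1$ and the first factor becomes trivial, so Proposition \ref{prop:step} applies at every nontrivial step. The construction above now gives dimension $m+6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $s=n-6\ge2$ and $\Gamma=\bigoplus_{p\ge s}F_s(p)$, as in Example \ref{ex}. The Sylow subgroups of $\Gamma$ are finite, and $\ell(\Gamma)\le s+1=n-5$. By Theorem \ref{thmB}(2), $\Gamma$ is the fundamental group of an open $n$-manifold with $\Ric>0$. A subgroup of finite index contains $F_s(p)$ for all large $p$, so it has step exactly $s$.
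\end{proof}

\appendix

\section{Gluing weighted manifolds}\label{app:glue}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
In normal collars of the junction, the metric is $dt^2+h_t$. The pair $(h,f)$ is continuous, and smooth on each side of $t=0$. There $\partial_th$ jumps by $-2K$, where $K=\II_1-\II_2>0$, and $\partial_tf$ jumps by a function $a\ge0$.

Convolve $h$ and $f$ in the variable $t$ with a symmetric mollifier $\rho_\eta$ that is supported in $[-\eta,\eta]$ and nonincreasing on $[0,\eta]$. Put $\Theta(t)=\int_{-\infty}^t\rho_\eta$. The tensor $\Ric_2$ is affine in the second derivatives of $(h,f)$ and quadratic in the first derivatives. Hence, uniformly on $|t|\le\eta$,
$$\Ric_2=(1-\Theta)\Ric_2^-+\Theta\,\Ric_2^++\rho_\eta\big(K+(\tr K+a)\,dt^2\big)+O\big(\Theta(1-\Theta)\big)+o(1)$$
as $\eta\to0$, where $\Ric_2^\pm$ are the one-sided values at $t=0$. Since $\Theta(1-\Theta)\le\eta\rho_\eta$, this is positive for small $\eta$.

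On $|t|\ge\eta$, the mollified pair is uniformly $C^2$-close to the original one. So we can return to the original pair with a fixed cutoff in $t$. All operations involve only the variable $t$, so they preserve invariance and evenness.
\end{proof}

\section{Subharmonic functions with compact support}

The following propagation argument is of the kind used by Ehrlich \cite{Ehr}.

\begin{lem}\label{lem:spread}
Let $O$ be a connected open subset of a compact weighted manifold with mirrors, disjoint from the ends. Let $K\subseteq O$ be compact, and let the exceptional set $U\subseteq O$ be nonempty and open. Then there is an even function $v$ with compact support in $O$ such that $\Delta_fv\ge0$ outside $U$ and $\Delta_fv>0$ on $K\setminus U$. If the three sets are invariant under a finite group, then $v$ can be chosen invariant.
\end{lem}

\begin{proof}
Let $\Lambda=\max|\nabla f|$. It suffices to obtain $\Delta v\ge\Lambda|\nabla v|$ outside $U$, with strict inequality on $K\setminus U$. This inequality is preserved by sums, reflections and isometries.

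Call $x\in O$ \emph{good} if $x\in U$, or if some even $v$ with compact support in $O$ satisfies the inequality outside $U$, strictly at $x$. The good points form a nonempty open set.

Let $x\in O$ be a limit of good points. In a chart extended across the mirrors, choose concentric balls $B'\subseteq B$ such that $x\in B$ and the closure of $B'$ is good. Let $x_0$ and $R$ be the center and the radius of $B$. For large $L$, the function $\exp\big(-L/(R^2-|y-x_0|^2)\big)$ of $y\in B$, extended by zero, satisfies the strict inequality on $B\setminus B'$. Sum it over the reflections. Then add a large multiple of a function that satisfies the inequality outside $U$, strictly on $\overline{B'}\setminus U$. This shows that $x$ is good.

Thus every point of $O$ is good. A finite sum of such functions, averaged over the group, has the required properties.
\end{proof}

\end{document}
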